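\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lm}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}

\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\dv}{div}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\TT}{\mathbb{T}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}

\title{On nef partitions for smooth Fano weighted complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

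\begin{document}

\begin{abstract}
We prove that every smooth well formed Fano weighted complete intersection has a nice nef partition, as conjectured by Przyjalkowski and Shramov. It follows that every such variety has a Laurent polynomial mirror and a matching toric degeneration. We also show that this mirror has a Calabi--Yau compactification with at worst terminal singularities. Smooth Calabi--Yau weighted complete intersections are treated in the same way.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The mirror of a Fano complete intersection is usually written down by sharing out the weights among the equations. We work over $\C$.

\begin{defi}
Let $\P=\P(a_0,\dots,a_N)$ be a weighted projective space in which any $N$ of the weights have no common factor. A {\it weighted complete intersection} $X=X_{d_1,\dots,d_c}\subset\P$ is a subvariety of codimension $c$ defined by $c$ weighted homogeneous polynomials of degrees $d_1,\dots,d_c$. It is
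\begin{enumerate}[(1)]
\item {\it well formed} if $X\cap\Sing\P$ has codimension at least $2$ in $X$,
\item an {\it intersection with a linear cone} if $d_j=a_i$ for some $i$ and $j$.
\end{enumerate}
\end{defi}

If $X$ is smooth and well formed, then $\O_X(-K_X)=\O_X(\iota)$ with $\iota=\sum a_i-\sum d_j$. So $X$ is Fano exactly when $\iota>0$.

\begin{defi}
A {\it nef partition} for $X$ is a decomposition
\[\{0,\dots,N\}=S_0\sqcup S_1\sqcup\dots\sqcup S_c\qquad\text{with}\qquad\sum_{i\in S_j}a_i=d_j\quad\text{for }1\le j\le c.\]
It is {\it nice} if $a_i=1$ for some $i\in S_0$.
\end{defi}

A nef partition is the input for the mirror construction of Givental \cite{Giv} and Hori and Vafa \cite{HV}. When the partition is nice, the output can be rewritten as a Laurent polynomial. The properties expected of this polynomial are the following; see \cite{Prz18}.

\begin{defi}\label{def-LG}
Let $X$ be a smooth Fano $n$-fold and let $f$ be a Laurent polynomial on $T=(\C^*)^n$. We say that $f$ satisfies
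\begin{enumerate}[(i)]
\item the {\it period condition} if, for some constant $\alpha$, the quantum period
\[G_X(s)=1+\sum_{\beta}\big\langle[\mathrm{pt}]\,\psi^{-K_X\cdot\beta-2}\big\rangle_{0,1,\beta}\;s^{-K_X\cdot\beta}\]
equals $\sum_{k\ge0}[(f-\alpha)^k]_0\,s^k/k!$, where $[\,\cdot\,]_0$ is the constant term;
\item the {\it toric condition} if $X$ degenerates to a toric Fano variety whose fan polytope is the Newton polytope of $f$;
\item the {\it Calabi--Yau condition} if $f$ extends to a proper morphism $Y\to\A^1$, where $Y$ is a smooth variety with $K_Y\sim0$ which contains $T$ as a dense open set.
\end{enumerate}
A polynomial satisfying (i) is a {\it weak Landau--Ginzburg model} of $X$. One satisfying all three conditions is a {\it toric Landau--Ginzburg model}.
\end{defi}

Przyjalkowski \cite{Prz11} found nice nef partitions for smooth Fano complete intersections of Cartier divisors, that is, when every weight divides every degree. Przyjalkowski and Shramov \cite{PS19} settled codimension $2$, and conjectured that a nice nef partition exists for every smooth well formed Fano weighted complete intersection. Ovcharenko \cite{Ov} studied the conjecture through simplicial complexes attached to the weights and degrees, and obtained further cases. These arguments place each weight in a degree which it divides. That cannot be done in general; see Example~\ref{ex-strong}. A necessary condition for the conjecture, the presence of weights equal to $1$, was proved by Pizzato, Sano and Tasin \cite{PST}. Once a nice nef partition is given, the period and toric conditions follow from \cite{Prz11} and from the work of Ilten, Lewis and Przyjalkowski \cite{ILP}. The Calabi--Yau condition is known for complete intersections in ordinary projective space and for some special weighted families; see \cite{Prz18}.

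We prove that nice nef partitions exist in every codimension. The weights are distributed by size alone, starting from the largest. Smoothness enters through one divisibility between a product of weights and a product of degrees, and this prevents the process from getting stuck. We then run a minimal model program on a toric variety containing the mirror, and obtain a Calabi--Yau compactification with terminal singularities. The stronger expectation of \cite{PS19}, that $X$ has a toric Landau--Ginzburg model, is therefore established except for the smoothness of $Y$, which we do not prove.

\section{Construction}\label{sec-construction}

Throughout, $X=X_{d_1,\dots,d_c}\subset\P$ is a smooth well formed weighted complete intersection of codimension $c\ge1$ and dimension $n=N-c\ge2$. As usual we assume that it is not an intersection with a linear cone; see Remark~\ref{rmk-cone}. The coordinates on $\P$ are $z_0,\dots,z_N$, and the equations of $X$ are $F_1,\dots,F_c$.

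\begin{defi}
A nef partition is {\it unital} if $a_i=1$ for all $i\in S_0$.
\end{defi}

For a unital partition $|S_0|=\iota$, so it is nice when $X$ is Fano. For any nef partition we have $|S_j|\ge2$ for $j\ge1$, because no degree equals a weight.

Suppose that $X$ is Fano and has a unital nef partition. Renumber so that $0\in S_0$, and choose an index $k_j\in S_j$ for each $j\ge1$. Let $T\cong(\C^*)^n$ be the torus with coordinates
\[t_i\,,\qquad i\in\{1,\dots,N\}\setminus\{k_1,\dots,k_c\},\]
and let $\Omega=\bigwedge dt_i/t_i$ be its invariant volume form. Put $t_{k_j}=1$ and $\ell_j=\sum_{i\in S_j}t_i$ for $1\le j\le c$.

\begin{defi}[\cite{Prz11}]\label{def-f}
The {\it Laurent polynomial of the partition} is
\[f=\frac{\ell_1^{d_1}\cdots\ell_c^{d_c}}{t_1^{a_1}\cdots t_N^{a_N}}+\sum_{i\in S_0\setminus\{0\}}t_i\quad.\]
\end{defi}

\section{Nef partitions for smooth Fano complete intersections}

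\subsection{The main result}

\begin{theorem}\label{main}
Every smooth well formed Fano weighted complete intersection $X$ has a unital, and hence nice, nef partition.

Moreover, the Laurent polynomial $f$ of any unital nef partition has the following properties.
\begin{enumerate}[(1)]
\item It satisfies the period condition, so it is a weak Landau--Ginzburg model of $X$.
\item It satisfies the toric condition.
\item It extends to a projective morphism $Y\to\A^1$, where $Y$ contains $T$ as a dense open set, $Y$ has $\Q$-factorial Gorenstein terminal singularities, and $\Omega$ generates the canonical sheaf of $Y$.
\end{enumerate}
\end{theorem}

The partition is constructed in Section~\ref{sec-existence}, and (1)--(3) are proved in Section~\ref{sec-geometry}. Table~\ref{table} shows some partitions which the construction produces. There $a^k$ stands for $k$ copies of the weight $a$.

\begin{table}[ht]\small
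\[\begin{array}{c|c||c|c}
(d_1,\dots,d_c)&\P&\text{weights in }S_1,\dots,S_c&\text{weights in }S_0\\
\hline\hline
(10)&\P(1^4,2,5)&(5,2,1^3)&(1)\\
\hline
(4,6)&\P(1^4,2^2,3)&(2,1^2),\ (3,2,1)&(1)\\
\hline
(6,6)&\P(1^3,2^2,3^2)&(3^2),\ (2^2,1^2)&(1)\\
\hline
(16,21,25,30)&\P(1^{62},6,10,15)&(6,1^{10}),\ (1^{21}),\ (1^{25}),\ (15,10,1^5)&(1)
\end{array}\]
\caption{Examples of unital nef partitions}\label{table}
\end{table}

\section{Existence of nef partitions}\label{sec-existence}

The sign of $\iota$ plays no role until the last step of this section.

\subsection{Weights and degrees}

For a nonempty set $I\subset\{0,\dots,N\}$, let $\P_I\subset\P$ be the locus where $z_i=0$ for all $i\notin I$. Let $\langle I\rangle$ be the additive semigroup generated by the weights $a_i$ with $i\in I$. The singular locus of $\P$ is the union of those $\P_I$ for which these weights have a common factor.

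The next lemma is well known (see \cite{PS20}). It is the only consequence of smoothness needed in this section.

\begin{lm}\label{avoid}
$X$ is disjoint from $\Sing\P$.
\end{lm}

\begin{proof}
Let $W$ be the slice $(z_i=1)$ of the affine cone over $X$. Then $X\cap(z_i\ne0)=W/\mu_{a_i}$, and the points of $W$ with nontrivial stabiliser are those lying over $\Sing\P$. They form a subset of codimension at least $2$, away from which $W$ is \'etale over $X$. Since $W$ is a complete intersection, it is normal. By purity of the branch locus $W$ is \'etale over $X$ everywhere, so the action is free.
\end{proof}

\begin{defi}
For a nonempty set $I\subset\{0,\dots,N\}$ put
\[J(I)=\{\,j\in\{1,\dots,c\}\ \mid\ d_j\in\langle I\rangle\text{ and }d_j\text{ is composite}\,\}\quad.\]
\end{defi}

Clearly $J(I')\subset J(I)$ when $I'\subset I$. A degree in $\langle I\rangle$ is a sum of at least two weights, since no degree equals a weight. Hence
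\begin{equation}\label{twice}
d_j\ge2\min_{i\in I}a_i\qquad\text{whenever }d_j\in\langle I\rangle.
\end{equation}

\begin{lm}\label{count}
Suppose that an integer $h>1$ divides $a_i$ for all $i\in I$. Then $|J(I)|\ge|I|$, and $h$ divides $d_j$ for all $j\in J(I)$.
\end{lm}

\begin{proof}
The locus $\P_I$ has dimension $|I|-1$, and it does not meet $X$ by Lemma~\ref{avoid}. So at least $|I|$ of the equations $F_j$ do not vanish identically on it. Their degrees lie in $\langle I\rangle$. Any degree in $\langle I\rangle$ is divisible by $h$, and it is at least $2h$ by \eqref{twice}. It is therefore composite.
\end{proof}

\begin{lm}\label{product}
For every nonempty $I\subset\{0,\dots,N\}$,
\[\prod_{i\in I}a_i\qquad\text{divides}\qquad\prod_{j\in J(I)}d_j\quad.\]
\end{lm}

\begin{proof}
Let $p$ be a prime and $e\ge1$. Apply Lemma~\ref{count} to the set of $i\in I$ with $p^e\mid a_i$, if that set is nonempty. This gives
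\[\#\{i\in I\ :\ p^e\mid a_i\}\ \le\ \#\{j\in J(I)\ :\ p^e\mid d_j\}\quad.\]
The sums of the two sides over all $e\ge1$ are the $p$-adic valuations of the two products.
\end{proof}

\subsection{Distribution of the weights}

\begin{lm}\label{full}
Let $b_1\ge\dots\ge b_r\ge2$ be integers with $r\ge2$. If $d$ is a composite number with
\[d\le b_1+\dots+b_r+(b_r-1),\]
then $d\le b_1\cdots b_r$.
\end{lm}

\begin{proof}
Put $B=b_1\cdots b_{r-1}$ and $b=b_r$. Then $b_1+\dots+b_{r-1}\le B$, and so
\[d\le B+2b-1=Bb+1-(B-2)(b-1)\quad.\]
If $B\ge3$, the right-hand side is at most $Bb$. If $B=2$, then $b=2$ and $d\le5$. As $d$ is composite, $d=4=Bb$.
\end{proof}

\begin{prop}\label{packing}
The set $\{i\mid a_i>1\}$ is a disjoint union of possibly empty sets $B_1,\dots,B_c$ with
\[\sum_{i\in B_j}a_i\le d_j\qquad\text{for all }j.\]
\end{prop}

\begin{proof}
Start with all $B_j$ empty, and go through the indices $i$ with $a_i>1$ in order of non-increasing weight. Add $i$ to any set $B_j$ for which, at that moment,
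\begin{equation}\label{rule}
2a_i\le d_j\qquad\text{and}\qquad a_i+\sum_{l\in B_j}a_l\le d_j\quad.
\end{equation}
We must show that there is always such a $j$.

Suppose that the process stops at an index $k$, and put $m=a_k$. Let $I$ consist of $k$ and all the indices placed before it. The smallest weight in $I$ is $m$.

Take any $j\in J(I)$. By \eqref{twice} we have $2m\le d_j$, so it is the second condition in \eqref{rule} that fails for $k$. Thus
\[\sum_{l\in B_j}a_l\ \ge\ d_j-m+1\ >\ \frac{d_j}{2}\quad.\]
Each weight in $B_j$ is at most $d_j/2$, so $B_j$ has at least two elements. Each of these weights is also at least $m$, and $d_j$ is composite. Lemma~\ref{full} now gives $d_j\le\prod_{l\in B_j}a_l$.

The sets $B_j$ are disjoint subsets of $I\setminus\{k\}$. Therefore
\[\prod_{i\in I}a_i\ \ge\ m\prod_{j\in J(I)}\ \prod_{l\in B_j}a_l\ \ge\ m\prod_{j\in J(I)}d_j\quad.\]
Since $m\ge2$, this contradicts Lemma~\ref{product}.
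\end{proof}

\begin{proof}[Proof of the first assertion of Theorem~\ref{main}]
Take $B_1,\dots,B_c$ from Proposition~\ref{packing}, and put $u_j=d_j-\sum_{i\in B_j}a_i\ge0$. By the definition of $\iota$, exactly $\iota+u_1+\dots+u_c$ weights are equal to $1$. Form $S_j$ by adding $u_j$ indices of weight $1$ to $B_j$, and let $S_0$ consist of the remaining $\iota$ indices. This is a unital nef partition.
\end{proof}

\begin{rmk}\label{rmk-cone}
We have used only that, at each point of $X$, the weights of the nonzero coordinates have no common factor. So the partition also exists for singular complete intersections with this property and with $\iota\ge0$.

Intersections with linear cones are covered too. If $d_j=a_i$, replace the equations by general ones of the same degrees, and use $F_j$ to eliminate $z_i$. This preserves both the property above and $\iota$. Now put $S_j=\{i\}$ and argue by induction on $c$.
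\end{rmk}

\section{Geometry of the models}\label{sec-geometry}

In this section $X$ is Fano. We fix a unital nef partition and keep the notation of Section~\ref{sec-construction}. The arguments in \ref{sub-period} and \ref{sub-toric} are essentially those of \cite{Prz11} and \cite{ILP}. We include them to show that they need no divisibility of degrees by weights.

\subsection{Periods}\label{sub-period}

We use the mirror theorem in the following form. It is due to Givental \cite{Giv} for ordinary projective space. For the weighted case see \cite{Prz07}, and see \cite{Wang} for a proof which does not require the equations to define Cartier divisors.

\begin{theorem}\label{mirror}
Put $\alpha=\prod d_j!/\prod a_i!$ if $\iota=1$, and $\alpha=0$ if $\iota>1$. Then
\[G_X(s)=e^{-\alpha s}\sum_{r\ge0}\frac{(d_1r)!\cdots(d_cr)!}{(a_0r)!\cdots(a_Nr)!}\,s^{\iota r}\quad.\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main}~(1)]
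Expand $f^k$, and consider the terms in which the first summand of $f$ is chosen $r$ times. Such a term contributes to $[f^k]_0$ only if each of the other $\iota-1$ summands is also chosen $r$ times. In particular $k=\iota r$. The coefficient of $\prod_{i\in S_j}t_i^{a_ir}$ in $\ell_j^{d_jr}$ is a multinomial coefficient, and we get
\[[f^{\iota r}]_0=\frac{(\iota r)!}{(r!)^\iota}\prod_{j=1}^c\frac{(d_jr)!}{\prod_{i\in S_j}(a_ir)!}=(\iota r)!\,\frac{(d_1r)!\cdots(d_cr)!}{(a_0r)!\cdots(a_Nr)!}\quad.\]
Replacing $f$ by $f-\alpha$ multiplies the series $\sum[f^k]_0\,s^k/k!$ by $e^{-\alpha s}$. The result follows from Theorem~\ref{mirror}.
\end{proof}

\subsection{The toric degeneration}\label{sub-toric}

For $\mathbf i=(i_1,\dots,i_c)\in S_1\times\dots\times S_c$, let $v_{\mathbf i}\in\Z^n$ be the exponent of the monomial
\[t_{i_1}^{d_1}\cdots t_{i_c}^{d_c}\big/\,t_1^{a_1}\cdots t_N^{a_N}\quad.\]
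For $i\in S_0\setminus\{0\}$, let $v_i$ be the exponent of $t_i$. The Newton polytope of $f$ is the convex hull of all the $v_{\mathbf i}$ and $v_i$.

\begin{lm}\label{primitive}
The vectors $v_{\mathbf i}$ are primitive.
\end{lm}

\begin{proof}
Suppose that a prime $p$ divides $v_{\mathbf i}$. Fix $j\ge1$. The integers $d_j\delta_{i,i_j}-a_i$, for $i\in S_j$, have sum zero, and all but one of them are coordinates of $v_{\mathbf i}$. So $p$ divides all of them. In particular $p\mid a_i$ for $i\in S_j\setminus\{i_j\}$.

Since $|S_j|\ge2$, at least $c$ weights are divisible by $p$. By Lemma~\ref{count}, so are all $c$ degrees. Then $p\mid a_{i_j}$ for each $j$ as well, and at least $2c$ weights are divisible by $p$. This contradicts Lemma~\ref{count}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}~(2)]
Put
\[F_j^0=\prod_{i\in S_j}z_i-z_0^{d_j},\qquad R=\C[z_0,\dots,z_N]/(F_1^0,\dots,F_c^0),\qquad X_0=\Proj R\quad.\]
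The ring $R/(z_0)$ is defined by $c$ squarefree monomials in disjoint sets of variables. It is therefore reduced of dimension $n$, and $R$ is a complete intersection of dimension $n+1$. The open set $(z_0\neq0)$ in $\Spec R$ is the product of a torus and $\A^{\iota-1}$. At the generic points of $(z_0=0)$ the ring $R$ is regular, with uniformiser $z_0$. Hence $R$ is a normal domain and $X_0$ is a toric variety. The functions
\[z_i/z_0^{a_i}\,,\qquad i\notin\{0,k_1,\dots,k_c\},\]
form a basis of the characters of its torus.

The invariant prime divisors of $\Spec R$ are of two kinds:
\begin{enumerate}[(i)]
\item $(z_i=0)$ for $i\in S_0\setminus\{0\}$;
\item $(z_0=z_{i_1}=\dots=z_{i_c}=0)$ for $\mathbf i\in S_1\times\dots\times S_c$, along which $z_0$ has order $1$ and $z_{i_j}$ has order $d_j$.
\end{enumerate}
The orders of the basic characters along these divisors form the vectors $v_i$ and $v_{\mathbf i}$ respectively. They are primitive by Lemma~\ref{primitive}, so they are the generators of the rays of the fan of $X_0$. The sum of the invariant divisors of $X_0$ is cut out by $\prod_{i\in S_0}z_i$. Thus $-K_{X_0}$ is $\Q$-Cartier and ample, and the fan polytope of $X_0$ is the Newton polytope of $f$.

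Finally, the polynomials $sF_j+(1-s)F_j^0$ form a regular sequence for all $s$ in an open subset of $\A^1$ containing $0$ and $1$. Over this set they define a flat family which has $X$ and $X_0$ among its fibres.
\end{proof}

\subsection{The Calabi--Yau compactification}\label{sub-CY}

We write the graph of $f$ as a complete intersection in a toric variety, and remove the zeros of $\Omega$ by running the minimal model program on the ambient space. For hypersurfaces this method goes back to Ishii \cite{Ishii}. A related study of Calabi--Yau complete intersections in non-Gorenstein toric varieties is \cite{ACG}.

Consider the torus
\[\TT=\{x\in(\C^*)^{N+1}\mid x_0^{a_0}\cdots x_N^{a_N}=1\}\quad.\]
Its lattice of one-parameter subgroups is $\Lambda=\{m\in\Z^{N+1}\mid\sum a_im_i=0\}$. For $m\in\Lambda_\R$ define
\[\varphi_j(m)=\max\big(\{0\}\cup\{-m_i\mid i\in S_j\}\big),\qquad\varphi=\varphi_0+\dots+\varphi_c\quad.\]
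Every nonzero $m\in\Lambda$ has a negative entry, so $\varphi(m)\ge1$. The set
\[\mathcal M=\{m\in\Lambda\mid\varphi(m)=1\}\]
is finite and consists of primitive vectors. The next lemma is the second use of Lemma~\ref{product}.

\begin{lm}\label{span}
A linear form on $\Lambda_\R$ which is non-negative on $\mathcal M$ is zero.
\end{lm}

\begin{proof}
Represent the form by $w\in\R^{N+1}$. After subtracting a multiple of $(a_0,\dots,a_N)$, we may assume that all $w_i\ge0$ and that $I=\{i\mid w_i=0\}$ is nonempty. We must show that $I$ contains every index.

Put $d_0=\iota$, and let $\mathbf 1_j\in\Z^{N+1}$ be the indicator vector of $S_j$. Suppose that $d_j\in\langle I\rangle$ for some $j\in\{0,\dots,c\}$. Let $e$ be the exponent of a monomial of degree $d_j$ in the variables indexed by $I$. Then $e-\mathbf 1_j$ is zero or lies in $\mathcal M$, so $0=w\cdot e\ge w\cdot\mathbf 1_j$. This proves that
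\begin{equation}\label{inside}
d_j\in\langle I\rangle\quad\Longrightarrow\quad S_j\subset I\quad.
\end{equation}
If $I$ contains an index of weight $1$, then \eqref{inside} applies to every $j$ and we are done.

Assume instead that all weights in $I$ are at least $2$. By Lemma~\ref{product} and \eqref{inside},
\[\prod_{i\in I}a_i\ \le\prod_{j\in J(I)}d_j\ =\prod_{j\in J(I)}\ \sum_{i\in S_j}a_i\ \le\prod_{j\in J(I)}\ \prod_{i\in S_j}a_i\ \le\ \prod_{i\in I}a_i\quad.\]
So equality holds throughout. The last equality says that $I$ is the union of the $S_j$ with $j\in J(I)$. The one before it says that each of these $S_j$ consists of two indices of weight $2$. Hence all weights in $I$ are even and $|I|=2|J(I)|$. This contradicts Lemma~\ref{count}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}~(3)]
{\it Step 1: the ambient space.} Since $a_0=1$, the characters $x_1,\dots,x_N$ are coordinates on $\TT$. Introduce new coordinates $r_1,\dots,r_c$ and $t_i$ by
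\[x_i=t_i/r_j\quad(i\in S_j,\ j\ge1),\qquad x_i=t_i\quad(i\in S_0\setminus\{0\}),\]
where $t_{k_j}=1$ as before. Then
\[x_0=r_1^{d_1}\cdots r_c^{d_c}\big/\,t_1^{a_1}\cdots t_N^{a_N}\quad.\]
Allowing the $r_j$ to vanish gives a smooth affine toric variety $U=\A^c\times T\supset\TT$. Its cone $\sigma$ is generated by the vectors $m^{(j)}=(d_j,0,\dots,0)-\mathbf 1_j$ for $1\le j\le c$. At the point $\sum s_jm^{(j)}$ of $\sigma$ we have $\varphi_0=0$ and $\varphi_j=s_j$. So every $\varphi_j$ is linear on $\sigma$, and $\mathcal M\cap\sigma=\{m^{(1)},\dots,m^{(c)}\}$.

Choose a smooth projective toric variety $V\supset U$ such that
\begin{enumerate}[(a)]
\item every $\varphi_j$ is linear on every cone of $V$, and
\item every element of $\mathcal M$ generates a ray of $V$.
\end{enumerate}
To obtain $V$, start from any projective toric compactification of $U$. Subdivide its fan along the domains of linearity of the $\varphi_j$, then make star subdivisions at the elements of $\mathcal M\setminus\sigma$, and then resolve. None of these operations changes $\sigma$.

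Let $D_m\subset V$ be the divisor of a ray generator $m$, and put
\[E=\sum_m(\varphi(m)-1)D_m\quad.\]
This divisor is effective and is disjoint from $U$. A character which is a section of $kE$ is non-negative on $\mathcal M$. By Lemma~\ref{span},
\begin{equation}\label{rigid}
h^0(V,kE)=1\qquad\text{for all }k\ge0.
\end{equation}

{\it Step 2: the complete intersection.} Let $\lambda$ be the coordinate on $\A^1$. On $V\times\A^1$ consider the rational functions
\[g_0=\lambda-\sum_{i\in S_0}x_i\,,\qquad g_j=1-\sum_{i\in S_j}x_i\quad(1\le j\le c).\]
Let $Z_j$ be the closure of the zero locus of $g_j$ in $\TT\times\A^1$. Each $Z_j$ is a prime divisor. Put $Z=Z_0+\dots+Z_c$.

We claim that $Z$ has simple normal crossings. By (a), the linear system spanned by $1$ and the $x_i$ with $i\in S_j$, together with $\lambda$ when $j=0$, has no base points. By Bertini's theorem the claim therefore holds for the divisors
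\[\lambda+b=\sum_{i\in S_0}\gamma_ix_i\,,\qquad1=\sum_{i\in S_j}\gamma_ix_i\quad(1\le j\le c)\]
with general coefficients $b$ and $\gamma_i$. Choose $\kappa$ with $\kappa^\iota=\prod\gamma_i^{a_i}$. The substitution
\[\lambda\mapsto(\lambda+b)/\kappa,\qquad x_i\mapsto\gamma_ix_i/\kappa\quad(i\in S_0),\qquad x_i\mapsto\gamma_ix_i\quad(i\notin S_0)\]
defines an automorphism of $V\times\A^1$ which carries these divisors to the $Z_j$. This proves the claim.

The function $g_j$ has a pole of order $\varphi_j(m)$ along $D_m\times\A^1$. So the form
\[\eta=\frac{1}{g_0\cdots g_c}\,\frac{dx_1}{x_1}\wedge\dots\wedge\frac{dx_N}{x_N}\wedge d\lambda\]
satisfies
\begin{equation}\label{adjoint}
\dv(\eta)+Z=E\times\A^1\quad.
\end{equation}
On $U\times\A^1$ we have $g_j=(r_j-\ell_j)/r_j$ for $j\ge1$. There $Z_0\cap\dots\cap Z_c$ is given by the equations $r_j=\ell_j$ and $\lambda=f$. We identify this intersection with $T$. The iterated Poincar\'e residue of $\eta$ along it is $\pm\Omega$.

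{\it Step 3: the minimal model program.} Run the toric minimal model program for the divisor $E$; see \cite{Reid,FS}. Since $E$ is effective, it is a finite sequence
\[V=V_0\dashrightarrow V_1\dashrightarrow\dots\dashrightarrow V_q\]
of divisorial contractions and flips between $\Q$-factorial projective toric varieties, and the transform $E_q$ of $E$ is nef. A nef toric divisor is semiample, and the program preserves \eqref{rigid}. Hence $E_q=0$. The curves contracted at each step lie in the support of the transform of $E$, so $U$ is unchanged throughout.

Take the product of this sequence with $\A^1$. By \eqref{adjoint}, the result is a minimal model program over $\A^1$ for the pair $(V\times\A^1,Z)$. It contracts none of the $Z_j$. The steps of such a program preserve the dlt property \cite[Corollary~3.44]{KM}. So if $Z'=\sum Z_j'$ is the transform of $Z$, then
\[(V_q\times\A^1,Z')\ \text{ is dlt}\qquad\text{and}\qquad\dv(\eta)+Z'=0\quad.\]

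{\it Step 4: adjunction.} We use the following facts about dlt pairs \cite[Theorems~4.16 and~4.19]{Kol}. The log canonical centres are the irreducible components of the intersections of the boundary divisors of coefficient one. They are normal, and a component of the intersection of $k$ such divisors has codimension $k$. On each centre the Poincar\'e residue defines an effective different, and a minimal centre together with its different is klt.

Let $Y'$ be the closure of $T$ in $V_q\times\A^1$. It is projective over $\A^1$, and the projection restricts to $f$ on the open set $T$. It is a component of the intersection of all the $Z_j'$, so it is a minimal log canonical centre. Thus $Y'$ is normal and $(Y',\Diff)$ is klt.

The form $\eta$ generates the log canonical sheaf of the pair, and its residue is $\pm\Omega$. Hence
\[\dv(\Omega)+\Diff=0\qquad\text{on }Y'.\]
So $\Diff$ is an integral divisor with coefficients in $[0,1)$, and it vanishes. It follows that $Y'$ is klt and that $\Omega$ generates its canonical sheaf. In particular $Y'$ has Gorenstein canonical singularities.

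By \cite[Corollary~1.4.3]{BCHM} there is a projective crepant birational morphism $Y\to Y'$ with $Y$ terminal and $\Q$-factorial. It is an isomorphism over the smooth open set $T$. This $Y$ has all the required properties.
\end{proof}

\section{Failing cases}

We record two ways in which the first assertion of Theorem~\ref{main} cannot be strengthened. The first is that one cannot ask each weight in $S_j$ to divide $d_j$.

\begin{ex}[Ovcharenko \cite{Ov}]\label{ex-strong}
Let $X_{16,21,25,30}\subset\P(1^{62},6,10,15)$ be general, so that $\iota=1$. Let $u,v,w$ be the coordinates of weights $6,10,15$. After rescaling, the equations restrict on $\P(6,10,15)$ to
\[uv,\qquad uw,\qquad vw,\qquad u^5+v^3+w^2,\]
and these have no common zero. So $X$ lies in the open set where some coordinate of weight $1$ is nonzero. It is therefore well formed, and it is smooth by Bertini's theorem.

In any nef partition, $S_0$ is a single index of weight $1$. The only degree divisible by any of $6$, $10$ and $15$ is $30$, and $6+10+15>30$. So some weight must be placed in a degree which it does not divide. One such partition is in the last row of Table~\ref{table}.
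\end{ex}

The second is that smoothness cannot be replaced by quasi-smoothness, even for terminal $3$-folds.

\begin{ex}
A general $X_{12,14}\subset\P(2,3,4,5,6,7)$ is a well formed quasi-smooth Fano $3$-fold with terminal singularities \cite{IF}. Here $\iota=1$, so the weights in $S_0$ would have to add up to $1$. Hence there is no nef partition.
\end{ex}

\section{Calabi--Yau complete intersections}

The same arguments apply when $\iota=0$.

\begin{theorem}
Every smooth well formed weighted complete intersection with $\iota=0$ has a nef partition with $S_0=\emptyset$. For any such partition and for general $\tau\in\C^*$, every irreducible component of the Hori--Vafa mirror
\[\Big\{x\in(\C^*)^{N+1}\ \Big|\ \prod_ix_i^{a_i}=\tau,\quad\sum_{i\in S_j}x_i=1\ \text{ for }1\le j\le c\Big\}\]
is birational to a projective variety with Gorenstein canonical singularities and trivial canonical class.
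\end{theorem}

\begin{proof}
The partition comes from Proposition~\ref{packing} as in Section~\ref{sec-existence}, and now no index is left over for $S_0$. Lemma~\ref{span} holds with the same proof, with $j$ running from $1$ to $c$.

Choose a smooth projective toric compactification $V$ of $\TT$ satisfying (a) and (b) of \ref{sub-CY}. For general coefficients $\gamma_i$, let $Z_j\subset V$ be the closure of the hypersurface $\sum_{i\in S_j}\gamma_ix_i=1$ in $\TT$. Rescaling the $x_i$ identifies $\TT\cap Z_1\cap\dots\cap Z_c$ with the mirror for $\tau=\prod\gamma_i^{a_i}$. Any two of the characters $x_i$ are independent, and $|S_j|\ge2$. So by Bertini's theorem the $Z_j$ are irreducible and $Z=\sum Z_j$ has simple normal crossings. As before, $K_V+Z\sim E$ and \eqref{rigid} holds. Steps~3 and~4 of \ref{sub-CY}, applied to $(V,Z)$ and to each component of $Z_1\cap\dots\cap Z_c$, give the result.
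\end{proof}

\end{document}
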